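\documentclass[preprint,11pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\st}{\operatorname{st}}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\sz}{\mathsf z}
\newcommand{\sv}{\mathsf v}
\newcommand{\su}{\mathsf u}

\journal{}

\begin{document}
\begin{frontmatter}

\title{Words with boundedly many abelian returns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Puzynina and Zamboni characterized Sturmian words as the binary recurrent words whose factors have two or three abelian returns, and obtained the same characterization for semi-abelian returns. We study recurrent words over any alphabet under an arbitrary bound on the number of returns. We prove that a word with an irrational letter frequency has boundedly many semi-abelian returns if and only if it is $C$-balanced for some $C$ and is coded by a finite extension of an irrational rotation of the circle. Without the hypothesis on frequencies, the only other words that can occur are coded by finite extensions of odometers. A bound on the number of abelian returns already forces the subshift to be a finite-to-one extension of a rotation of a compact group. This group can have arbitrarily large dimension: every totally real number field is spanned by the letter frequencies of a word with boundedly many abelian returns.
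\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $p(n)$ denote the number of factors of length $n$ of an infinite word $w$ over a finite alphabet. Morse and Hedlund showed that an aperiodic word satisfies $p(n)\ge n+1$ for all $n$. The words attaining this bound are the \emph{Sturmian words}. Geometrically, they are the codings of a rotation of the circle by an irrational angle $\alpha$ with respect to two arcs of lengths $\alpha$ and $1-\alpha$. Combinatorially, they are the aperiodic binary $1$-balanced words \cite{lothaire}. Here a word is \emph{$C$-balanced} if the numbers of occurrences of a letter in two factors of the same length always differ by at most $C$. We call a word \emph{finitely balanced} if it is $C$-balanced for some $C$.

A third description uses \emph{return words}, the blocks that lead from one occurrence of a factor to the next. Durand \cite{durand} used them to characterize primitive substitutive words, and Vuillon \cite{vuillon} proved that a binary recurrent word is Sturmian exactly when every factor has two return words. Larger bounds allow very different dynamics. For example, Arnoux--Rauzy words and codings of regular interval exchanges have a constant number of return words (see \cite{BPS}).

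Puzynina and Zamboni \cite{PZ} introduced two abelian versions of this notion. Given a factor $u$, mark the positions of $w$ at which a permutation of $u$ begins. A block leading from one mark to the next is a \emph{semi-abelian return} to $u$, and its class up to permutation of letters is an \emph{abelian return} to $u$.

\begin{theorem}[\cite{PZ}]\label{PZ}
For a binary recurrent word the following are equivalent: it is Sturmian; every factor has two or three abelian returns; every factor has two or three semi-abelian returns.
\end{theorem}

Rigo, Salimov and Vandomme \cite{RSV} studied the set of returns to all prefixes of a word and related its finiteness to abelian complexity. Mas\'akov\'a and Pelantov\'a \cite{MP} enumerated this set for Sturmian words. Rampersad, Rigo and Salimov \cite{RRS} considered rotation words and connected the bound three with the three gap theorem. See also \cite[Section~7.4]{FP}.

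In this paper we ask what remains of Theorem \ref{PZ} when the alphabet and the bound are arbitrary. We say that $w$ has \emph{boundedly many} abelian (or semi-abelian) returns if, for some $K$, every factor has at most $K$ of them. The returns themselves may depend on the factor. It turns out that any such bound forces a rotation. In the next statement, a \emph{finite extension} of a rotation of the circle is an interval exchange on finitely many copies of the circle, which rotates each copy and permutes the copies in a piecewise constant way. The precise definition is in Section 2.

\begin{theorem}\label{main}
Let $w$ be a recurrent word in which some letter has an irrational frequency. Then $w$ has boundedly many semi-abelian returns if and only if $w$ is finitely balanced and is coded by a finite extension of an irrational rotation of the circle.
\end{theorem}

Without the hypothesis on frequencies there is one further family, which contains the Thue--Morse word.

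\begin{theorem}\label{dichotomy}
Let $w$ be a recurrent word. Assume that $w$ has boundedly many semi-abelian returns, or that it has boundedly many abelian returns and $\liminf p(n)/n<\infty$. Then $w$ is finitely balanced and is coded by a finite extension of an irrational rotation of the circle or of an odometer.
\end{theorem}

Both results rest on a structure theorem for abelian returns, which needs no assumption on complexity or frequencies.

\begin{theorem}\label{abelian}
A recurrent word with boundedly many abelian returns is uniformly recurrent and finitely balanced. Its subshift factors onto a minimal rotation of a compact abelian group by a map whose fibres are finite and of bounded size. In particular, it has zero entropy.
\end{theorem}

The two kinds of returns play the same role in Theorem \ref{PZ}, and one might expect the group in Theorem \ref{abelian} to be always of dimension at most one. This is false.

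\begin{theorem}\label{examples}
For every totally real number field $\mathbb F\subset\R$ of degree at least two, there is a uniformly recurrent word with boundedly many abelian returns whose letter frequencies span $\mathbb F$ over $\Q$.
\end{theorem}

If $\mathbb F$ has degree $k+1$, the subshift of this word has a $k$-dimensional torus as a factor. For $k\ge2$ its number of semi-abelian returns is unbounded.

Some questions remain open. We do not determine which finite extensions of odometers have boundedly many semi-abelian returns, and Theorem \ref{abelian} gives necessary conditions only. The alphabets in Theorem \ref{examples} are large, and we do not know whether rationally independent frequencies, the setting of \cite{AV}, are possible on three or more letters.

Our method differs from the case analysis of \cite{PZ}. We view returns as excursions of the walk that compares two points of the subshift. By adding suitable shifts, we make excursions from many different pairs appear as returns to factors of a single length.

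Section 2 contains the definitions and the classical results that we use. In Section 3 we obtain balance and uniform recurrence, and in Section 4 we complete the proof of Theorem \ref{abelian}. Theorem \ref{dichotomy} and the necessity in Theorem \ref{main} are proved in Section 5, and the sufficiency in Section 6. Section 7 contains the construction for Theorem \ref{examples}.

\section{Preliminaries}

\subsection{Words, subshifts and rotations}

The alphabet is denoted by $\Sigma$. The \emph{Parikh vector} $\Psi(u)\in\Z^\Sigma$ of a finite word $u$ lists the numbers of occurrences of the letters. Words with the same Parikh vector are \emph{abelian equivalent}. We use the maximum norm on vectors, and write $x[s,t)=x_s\cdots x_{t-1}$ and $x[s,t]=x_s\cdots x_t$.

Let $w=w_0w_1\cdots$ be \emph{recurrent}, so that every factor occurs infinitely often. Its \emph{subshift} $X\subset\Sigma^\Z$ consists of the two-sided words all of whose factors occur in $w$. The shift is denoted by $T$. A word is \emph{uniformly recurrent} if each of its factors occurs with bounded gaps; for $w$ this means that $X$ is minimal. A tuple of points of $X$ is called uniformly recurrent if it is so as a word over the product alphabet.

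Two points of $X$ are \emph{asymptotic} if they agree on some half-line $[t,\infty)$. They are \emph{proximal} if they agree on arbitrarily long subintervals of $[0,\infty)$. We need three classical results, which we state for subshifts.

\begin{enumerate}
\item[(F1)] (Auslander--Ellis; see \cite[Theorem 8.7]{furstenberg}.) For any $x^1,\dots,x^N\in X$ there is a uniformly recurrent tuple $(z^1,\dots,z^N)\in X^N$ such that $x^i$ and $z^i$ are proximal for each $i$.

\item[(F2)] (Gottschalk--Hedlund \cite{GH}.) If $w$ is uniformly recurrent and finitely balanced, its vector $f$ of letter frequencies exists, and there is a continuous $g:X\to\R^\Sigma$ with $g(Tx)-g(x)=\Psi(x_0)-f$.

\item[(F3)] (See \cite{veech} and \cite[Chapter 9]{auslander}.) A minimal subshift has a \emph{maximal equicontinuous factor} $h:X\to Z$. Here $Z$ is a compact metrizable abelian group, $h$ is continuous and onto, $h(Tx)=h(x)+\alpha$, and $\Z\alpha$ is dense in $Z$. Every continuous eigenfunction of $T$ factors through $h$. Asymptotic points lie in the same fibre of $h$. If $h(x)=h(y)$, then $x,y$ are \emph{regionally proximal}: for every $R$ there are $x',y'\in X$ which agree with $x,y$, respectively, on $[-R,R]$, and agree with each other on some interval of length $R$.
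\end{enumerate}

A rotation $z\mapsto z+\alpha$ of such a group $Z$ is an \emph{odometer} if $Z$ is totally disconnected. We allow $Z$ to be finite. The circle is $\T=\R/\Z$.

A \emph{finite extension} of the rotation is given by a finite set $S\subset Z$, a finite set $I$, and a locally constant map $\varphi$ from $Z\setminus S$ to the permutations of $I$. It is the map
\[
(z,i)\longmapsto(z+\alpha,\varphi(z)i).
\]
Let $\psi:(Z\setminus S)\times I\to\Sigma$ be locally constant, and let $(z_t,i_t)_{t\in\Z}$ be an orbit with $z_t\notin S$ for all $t$. We say that $w$ is \emph{coded by} the finite extension if, for some such $\psi$ and orbit, $w$ has the same factors as the word $(\psi(z_t,i_t))_{t\ge0}$.

\subsection{Abelian returns and excursions}

Let $n_1<n_2<\cdots$ be the positions at which $w$ has a factor abelian equivalent to $u$. The semi-abelian returns to $u$ are the words $w[n_i,n_{i+1})$, and we identify the abelian returns with their Parikh vectors. Both depend only on $\Psi(u)$ and on the set of factors of $w$. There are at most as many abelian returns as semi-abelian returns.

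For $x,y\in X$ define $D_{x,y}:\Z\to\Z^\Sigma$ by
\[
D_{x,y}(0)=0,\qquad D_{x,y}(t+1)-D_{x,y}(t)=\Psi(y_t)-\Psi(x_t).
\]
The values of $D_{x,y}$ are the \emph{levels} of the pair $(x,y)$. If $s<t$ are consecutive visits to a level, the pair of words $(x[s,t),y[s,t))$ is an \emph{excursion} at this level, of length $t-s$. Thus an excursion is a pair of nonempty abelian equivalent words with no abelian equivalent proper nonempty prefixes. For $n\ge1$ we have
\begin{equation}\label{window}
D_{x,T^nx}(t)=\Psi(x[t,t+n))-\Psi(x[0,n)).
\end{equation}
So the levels of $(x,T^nx)$ correspond to abelian classes of length $n$, and the first words of its excursions are the semi-abelian returns to these classes.

\begin{example}\label{TM}
The Thue--Morse word $\mathbf t$, fixed by $\mu:0\mapsto01$, $1\mapsto10$, has boundedly many semi-abelian returns. The two classes of any odd length, and the class with $k$ zeros and $k$ ones, occur with gaps bounded by an absolute constant. The other two classes of length $2k$ occur at the positions $2i+1$ for which $(\mathbf t_i,\mathbf t_{i+k})$ equals $(0,1)$ or $(1,0)$, respectively.

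Suppose first that $k$ is odd. A factor of length $4$ occurs at positions of one parity only, so $\mathbf t$ and $T^k\mathbf t$ disagree in every interval of length $4$. Since $\mathbf t$ is $2$-balanced, both kinds of disagreement occur in every interval of length $12$.

If $k=2^jk'$ with $k'$ odd and $j\ge1$, then $(\mathbf t,T^k\mathbf t)$ is the image of $(\mathbf t,T^{k'}\mathbf t)$ under $\mu^j$. Consecutive occurrences of $(0,1)$ are then either at distance at most $3$, or at the last $0$ of a block $\mu^j(a)$ and the first $0$ of one of the next four blocks. The same holds for $(1,0)$, with $1$ in place of $0$. The number of returns is therefore bounded independently of $k$. Here $Z$ is the group of $2$-adic integers.
\end{example}

\section{Abelian returns and balance}

In Sections 3--5, $w$ is a recurrent word in which every factor has at most $K$ abelian returns. In the \emph{semi-abelian case} we assume in addition that every factor has at most $K$ semi-abelian returns.

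\begin{lemma}\label{transfer}
For any $x,y\in X$, the excursions of $(x,y)$ at a given level have at most $K$ different lengths. In the semi-abelian case they have at most $K$ different first words.
\end{lemma}

\begin{proof}
Finitely many excursions lie in some interval $J$. By recurrence, the restrictions of $x$ and $y$ to $J$ occur in $w$ at positions $i$ and $j$ with $i<j$. By \eqref{window}, the first words of the excursions are semi-abelian returns to a single class of length $j-i$.
\end{proof}

\begin{proposition}\label{balance}
The word $w$ is finitely balanced.
\end{proposition}

\begin{proof}
Each abelian class has finitely many returns, so it occurs in $w$ with bounded gaps. Hence it occurs in every point of $X$. Fix a uniformly recurrent $x\in X$. Let $b(n)$ be the largest distance between Parikh vectors of factors of length $n$, and suppose that $b$ is unbounded. Since $|b(n+1)-b(n)|\le1$, it is unbounded on every set of positive integers with bounded gaps.

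We show by induction on $k$ that, for some $n$ and $\ell$, the pair $(x,T^nx)$ has excursions of $k$ different lengths at level $0$ inside $[0,\ell)$. The case $k=0$ is trivial.

Given $n$ and $\ell$, the integers $n'\ge1$ such that $T^{n'}x$ agrees with $T^nx$ on $[0,\ell)$ have bounded gaps. Choose one with $b(n')>2\ell$. The pair $(x,T^{n'}x)$ retains the $k$ excursions. By \eqref{window} it has a level of norm greater than $\ell$, and it visits each of its levels with bounded gaps. The steps of $D$ have norm at most $1$, so there is an excursion at level $0$ in $[0,\infty)$ of length greater than $\ell$. This completes the induction. Taking $k=K+1$ contradicts Lemma \ref{transfer}.
\end{proof}

Let $C_0$ bound the number of abelian classes of each length, and put $M=KC_0$. The argument of Lemma \ref{transfer} shows that a pair has at most $C_0$ levels. Hence \emph{the excursions of any pair have at most $M$ lengths}, and in the semi-abelian case at most $M$ first words.

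\begin{lemma}\label{proximal}
Proximal points of $X$ are asymptotic, and $X$ is minimal.
\end{lemma}

\begin{proof}
Suppose that $x,y$ disagree infinitely often in $[0,\infty)$. Then at least two levels are visited infinitely often there, and by Lemma \ref{transfer} both are visited with bounded gaps. As $D_{x,y}$ is constant on an interval of agreement, such intervals have bounded length. So $x,y$ are not proximal.

Extend $w$ to a point of $X$. By (F1) this point is proximal, hence asymptotic, to a uniformly recurrent point. Thus a suffix of $w$ is uniformly recurrent. Since $w$ is recurrent, this suffix has the same factors as $w$.
\end{proof}

Systems in which proximal points are asymptotic are the \emph{almost distal} systems of Blanchard, Glasner, Kolyada and Maass \cite{BGKM}. The last step above is their argument that a transitive almost distal system is minimal.

\section{The structure of words with boundedly many abelian returns}

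We can now use the maps $g$ and $h$ of (F2) and (F3). We bound first the number of asymptotic classes in a fibre of $h$, and then the size of each class.

Say that an integer $n$ \emph{realizes} a pair of words $(u,v)$ of equal length if some point of $X$ has $u$ at a position $s$ and $v$ at position $s+n$. By minimality, the pair $(u,v)$ then occurs in $(x,T^nx)$ for every $x\in X$. This gives the following principle.

\begin{lemma}\label{principle}
The excursions realized by a single integer have at most $M$ lengths. In the semi-abelian case they have at most $M$ first words. \qed
\end{lemma}

Any two factors occur in a common point of $X$. So (F3) implies that, if $h(x)=h(y)$, then for every $R$ some integer realizes both $(x[0,R),y[0,R))$ and a pair $(v,v)$ with $|v|=R$.

\begin{proposition}\label{separation}
There is $L$ with the following property. If $(x,y)$ is uniformly recurrent, $h(x)=h(y)$ and $x\ne y$, then $x$ and $y$ disagree in every interval of length $L$.
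\end{proposition}

\begin{proof}
Such a pair visits at least two levels infinitely often. If it agrees on an interval of length $\ell$, then it does so infinitely often, and so it has an excursion of length greater than $\ell$.

Suppose the proposition is false. Then there are $M+1$ such pairs $(x^i,y^i)$ containing excursions $\pi_i$ of pairwise different lengths. Choose $\ell$ so that, for each $i$, every interval of length $\ell$ contains an occurrence of $\pi_i$ in $(x^i,y^i)$. We show by induction on $i$ that some integer realizes $\pi_1,\dots,\pi_i$ and a pair $(v,v)$ with $|v|=\ell$. For $i=0$ take the integer $0$.

Let $n$ realize $\pi_1,\dots,\pi_{i-1}$ and $(v,v)$. Choose $R$ so that, for each of these pairs $(u,u')$, every factor of length $R$ contains $u$ at some position $s$ and $u'$ at position $s+n$. Choose $m$ realizing both $(x^i[0,R),y^i[0,R))$ and a pair $(v',v')$ with $|v'|=R$.

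Looking inside the two copies of $v'$, we see that $m+n$ realizes $\pi_1,\dots,\pi_{i-1}$ and $(v,v)$. Next take $\xi\in X$ with $\xi[0,R)=x^i[0,R)$ and $\xi[m,m+R)=y^i[0,R)$. The word $y^i[0,R)$ contains $v$ at some positions $s$ and $s+n$. Therefore $(\xi,T^{m+n}\xi)$ coincides with $(x^i,y^i)$ on $[s,s+\ell)$, and $m+n$ realizes $\pi_i$ as well.

For $i=M+1$ this contradicts Lemma \ref{principle}.
\end{proof}

Call two points \emph{separated} if they disagree in every interval of length $L$. Let $r\le|\Sigma|^L$ be the largest number of pairwise separated points in a fibre of $h$. The next lemma identifies $r$ with the coincidence rank studied by Barge and Kellendonk \cite{BK}.

\begin{lemma}\label{rank}
Every fibre of $h$ contains $r$ pairwise separated points. Every point of the fibre agrees with one of them on a right half-line, and with one of them on a left half-line.
\end{lemma}

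\begin{proof}
The $r$-tuples of pairwise separated points in a common fibre form a nonempty closed invariant set. Its image in $Z$ is therefore all of $Z$.

Suppose a fibre contains $r+1$ points no two of which are asymptotic. By (F1) and Lemma \ref{proximal}, they are asymptotic to the members of a uniformly recurrent tuple. These members are distinct and lie in the same fibre. By Proposition \ref{separation} they are pairwise separated, which contradicts the definition of $r$. The proof of Lemma \ref{proximal} is unchanged when words are read from right to left, so the same argument applies to left half-lines.
\end{proof}

\begin{proposition}\label{classes}
Each point of $X$ is asymptotic to at most $|\Sigma|^{M|\Sigma|^2}$ points.
\end{proposition}

\begin{proof}
Put $H_{x,y}(t)=g(T^ty)-g(T^tx)$. This differs from $D_{x,y}$ by a constant, so we may use it to identify excursions. Put also
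\[
G_m(\xi)=g(T^m\xi)-g(\xi)=\Psi(\xi[0,m))-mf\qquad(m\ge1).
\]
The function $G_m$ is locally constant, and any two of its values differ by an integer vector.

Fix $x\in X$. Let $y^1,\dots,y^N$ be asymptotic to $x$, with last disagreements at positions $a_1<\dots<a_N$. Assume that the nonzero vector $\lambda=\Psi(y^j_{a_j})-\Psi(x_{a_j})$ does not depend on $j$. We claim that $N\le M$.

For $t>a_j$ the vector $H_{y^j,x}(t)$ is constant, and it tends to $0$ by continuity of $g$. Hence
\begin{equation}\label{flip}
H_{y^j,x}(a_j)=\lambda,\qquad H_{y^j,x}(t)=0\quad(t>a_j).
\end{equation}
Choose $m_k\to\infty$ with $T^{m_k}x\to x$. Then also $T^{m_k}y^j\to x$ for every $j$. Consequently $G_{m_k}(T^{a_1}y^1)\to\lambda$ and $G_{m_k}(T^{a_1}x)\to0$. The difference of these two vectors is integral, so it equals $\lambda$ for large $k$. Fix $m=m_k$ for which this holds and for which $T^mx$ agrees with $x$ on $[a_1,a_N]$.

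The function $H_{x,T^mx}(t)=G_m(T^tx)$ has a constant value $\theta$ on $[a_1,a_N]$. We have just seen that $\theta+\lambda$ is a value of $G_m$. By minimality there is a least $b>a_N$ with $G_m(T^bx)=\theta+\lambda$. Now
\[
H_{y^j,T^mx}=H_{y^j,x}+H_{x,T^mx},
\]
so \eqref{flip} shows that $(y^j,T^mx)$ has an excursion on $[a_j,b)$. These $N$ excursions have different lengths. Since $T^{m+m_k}y^j\to T^mx$ as $k\to\infty$, the integer $m+m_k$ realizes all of them for large $k$. Lemma \ref{principle} gives $N\le M$.

There are fewer than $|\Sigma|^2$ possible vectors $\lambda$. So for every $x$, at most $M|\Sigma|^2$ positions occur as the last disagreement of $x$ with another point. Now take finitely many pairwise asymptotic points, and read them from right to left, starting in their common suffix. They form a tree in which each branch passes through at most $M|\Sigma|^2$ branching vertices, each with at most $|\Sigma|$ children. The bound follows.
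\end{proof}

\begin{proof}[Proof of Theorem \ref{abelian}]
Finite balance and uniform recurrence are Proposition \ref{balance} and Lemma \ref{proximal}. By Lemma \ref{rank} and Proposition \ref{classes}, each fibre of $h$ has at most $r|\Sigma|^{M|\Sigma|^2}$ points. A finite-to-one factor map preserves entropy \cite[Theorem 17]{bowen}, and a rotation has entropy zero.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{dichotomy}: the necessity}

In this section we assume that we are in the semi-abelian case, or that $\liminf p(n)/n<\infty$.

\begin{lemma}\label{orbits}
The points of $X$ that are asymptotic to some other point form finitely many orbits.
\end{lemma}

\begin{proof}
Let $x^1,\dots,x^N$ be such points, no two of which have asymptotic shifts. Asymptotic classes are finite, so it suffices to bound $N$.

Suppose that $\liminf p(n)/n<\infty$. Each $x^i$ has an infinite suffix that can be extended to the left by two different letters, and these suffixes are distinct. Their prefixes show that $p(n+1)-p(n)\ge N$ for all large $n$. Hence $N\le\liminf p(n)/n$.

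Consider now the semi-abelian case. By (F1) and Lemma \ref{proximal}, there is a uniformly recurrent tuple $(z^1,\dots,z^N)$ with $z^i$ asymptotic to $x^i$. Replacing $x^i$ by another point of its asymptotic class if necessary, we may assume $x^i\ne z^i$. Shifting the coordinates separately preserves uniform recurrence of the tuple. So we may also assume that the last disagreement of $x^i$ and $z^i$ is at $0$.

Choose $\ell$ such that the words $x^i[0,\ell]$ are distinct. Then choose $m\ge1$ such that $T^mz^i$ agrees with $z^i$ on $[0,\ell]$ for all $i$. The points $x^i$ and $T^mx^i$ disagree at $0$ and agree on $[1,\ell]$. By \eqref{window} and minimality, this pair has an excursion starting at $0$. Its first word begins with $x^i[0,\ell]$. Thus $m$ realizes $N$ excursions with different first words, and $N\le M$.
\end{proof}

For $z\in Z$ let $W(z)=\{x[0,L]:h(x)=z\}$. By Lemma \ref{rank} this set has at least $r$ elements. Let $S_0$ be the set of $z$ for which it has more than $r$.

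\begin{lemma}\label{extension}
The set $S_0$ is finite, and $W$ is locally constant on $Z\setminus S_0$. The word $w$ is coded by a finite extension of the rotation of $Z$ by $\alpha$. If the orbit of $z$ avoids $S_0$, then the sequence $(W(z+t\alpha))_{t\in\Z}$ determines $z$.
\end{lemma}

\begin{proof}
A fibre with more than $r$ points contains two asymptotic points. By Lemma \ref{orbits}, $S_0$ is therefore contained in finitely many orbits. Each fibre $h^{-1}(z)$ is finite, so Lemma \ref{rank} gives $|W(z+t\alpha)|=r$ for all large $|t|$. Hence each orbit meets $S_0$ in a finite set, and $S_0$ is finite.

By compactness, $W(z')\subset W(z)$ for all $z'$ close to $z$. If $z\notin S_0$, equality holds, because $|W(z')|\ge r$.

For $z\notin S_0$, the $r$ words of $W(z)$ come from pairwise separated points. They therefore have distinct prefixes of length $L$ and distinct suffixes of length $L$. If also $z+\alpha\notin S_0$, then each word of $W(z)$ overlaps exactly one word of $W(z+\alpha)$ in $L$ letters. This defines a bijection from $W(z)$ to $W(z+\alpha)$.

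Number the words of each $W(z)$ lexicographically by $I=\{1,\dots,r\}$. The bijection becomes a permutation $\varphi(z)$ of $I$. Let $\psi(z,i)$ be the first letter of the $i$th word. Both maps are locally constant outside $S=S_0\cup(S_0-\alpha)$.

There are orbits avoiding $S$: either $Z$ is uncountable, or it is finite, in which case $X$ is periodic and $S$ is empty. If the orbit of $z$ avoids $S_0$, the codings of the $r$ points $(z,i)$ are exactly the points of $h^{-1}(z)$. By minimality they have the same factors as $w$. They depend only on the sequence $(W(z+t\alpha))_t$, and they determine $z$.
\end{proof}

\begin{lemma}\label{group}
The group $Z$ is totally disconnected, or it is the product of $\T$ and a finite group.
\end{lemma}

\begin{proof}
Suppose that $Z$ is not totally disconnected. Its dual group then has an element of infinite order, and so admits a nonzero homomorphism to $\R$. By duality there is a nontrivial continuous homomorphism $\gamma:\R\to Z$. Let $\Gamma$ be its image.

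If $\Gamma$ had uncountable index, some coset $z+\Gamma$ would avoid the countable set $S_0+\Z\alpha$. Then $W$ would be constant on each of the connected sets $z+t\alpha+\Gamma$. This contradicts the last assertion of Lemma \ref{extension}.

So countably many translates of the compact set $\gamma([-1,1])$ cover $Z$. By Baire's theorem, $\Gamma$ is open. It is therefore compact and of finite index. By the open mapping theorem it is a quotient of $\R$, hence a circle. An open divisible subgroup is a direct factor, so $Z\cong\T\times(Z/\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy} and of the necessity in Theorem \ref{main}]
By Proposition \ref{balance}, $w$ is finitely balanced. If $Z$ is totally disconnected, Lemma \ref{extension} gives a finite extension of an odometer.

Otherwise $Z=\T\times A$ with $A$ finite, and $\alpha=(\alpha',\alpha'')$ with $\alpha'$ irrational. Replace $I$ by $A\times I$ and $S$ by its projection to $\T$, and choose an orbit avoiding this projection. We obtain a finite extension of the rotation of $\T$ by $\alpha'$ which codes $w$. This proves Theorem \ref{dichotomy}.

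For each letter $a$, the function $\exp(-2\pi ig_a)$ is a continuous eigenfunction with eigenvalue $\exp(2\pi if_a)$. By (F3), this eigenvalue is the value at $\alpha$ of a character of $Z$. Characters of a totally disconnected compact group have finite order. So if some $f_a$ is irrational, we are in the case of the circle.
\end{proof}

The last paragraph also shows that all letter frequencies lie in $\Q+\Q\alpha'$ in the case of the circle. This excludes, for example, the Arnoux--Rauzy words on three or more letters. They have linear complexity and rationally independent frequencies (see \cite[Section 2]{AV}), so each of them has factors with arbitrarily many abelian returns.

\section{Proof of Theorem \ref{main}: the sufficiency}

First return maps of rotations were applied to Sturmian words in \cite{MP,RRS}. We use the standard count of discontinuities of an induced interval exchange \cite{keane}. The point is to apply it to an exchange that follows both ends of a factor and records its Parikh vector. No hypothesis on frequencies is needed.

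\begin{proposition}\label{sufficiency}
Let $w$ be a recurrent word coded by a finite extension of an irrational rotation of the circle, with data $S,I,\varphi,\psi$. If $w$ has at most $C_0$ abelian classes of each length, then every factor has at most $(2C_0|S|+1)|I|^2$ semi-abelian returns.
\end{proposition}

\begin{proof}
Returns depend only on the set of factors, so we may assume $w_t=\psi(z_t,i_t)$. Extend $\varphi$ and $\psi$ to the whole circle by right continuity. Fix a length $n$ and a Parikh vector $v_0$. Put $Q=I\times I\times\Z^\Sigma$ and
\[
q_t=\bigl(i_t,\;i_{t+n},\;\Psi(w[t,t+n))\bigr)\in Q .
\]
Then $(z_{t+1},q_{t+1})=\Theta(z_t,q_t)$, where $\Theta$ is the bijection of $\T\times Q$ given by
\[
\Theta(z,i,i',v)=\bigl(z+\alpha,\ \varphi(z)i,\ \varphi(z+n\alpha)i',\ v-\Psi(\psi(z,i))+\Psi(\psi(z+n\alpha,i'))\bigr).
\]
Its discontinuities lie over $S'=S\cup(S-n\alpha)$. The set $Q_0=\{q_t:t\ge0\}$ has at most $C_0|I|^2$ elements. Let $Q_1\subset Q_0$ consist of those with last coordinate $v_0$, so that $|Q_1|\le|I|^2$.

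For each point of $S'\times Q_0$, follow its backward orbit, starting with the point itself, and mark the first point that lies in $\T\times Q_1$, if there is one. The marks divide $\T\times Q_1$ into at most $(2C_0|S|+1)|I|^2$ components. No point $(z_t,q_t)$ is marked.

Suppose that $(z_s,q_s)$ and $(z_t,q_t)$ lie in the same component. Join them by a closed arc $J$ containing no mark. Let $\tau$ be the length of the return starting at $s$. We show by induction that, for $0\le j\le\tau$, the set $\Theta^jJ$ is an arc in $\T\times\{q_{s+j}\}$.

Assume this up to some $j<\tau$. The arc $\Theta^jJ$ contains no point of $S'\times Q_0$. Indeed, $q_{s+1},\dots,q_{s+j}$ are not in $Q_1$, so such a point would produce a mark in $J$. Hence $\Theta$ is continuous on this arc, and the letter $\psi(z,i)$ is constant on it. This proves the induction step, and gives $w_{s+j}=w_{t+j}$ and $q_{s+j+1}=q_{t+j+1}$.

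So the returns starting at $s$ and $t$ are equal, and each component contributes at most one return.
\end{proof}

This completes the proof of Theorem \ref{main}. Together with Theorem \ref{dichotomy} and its proof, it extends the agreement of the two notions in Theorem \ref{PZ}.

\begin{corollary}
Let $w$ be a recurrent word with an irrational letter frequency and $\liminf p(n)/n<\infty$. Then $w$ has boundedly many abelian returns if and only if it has boundedly many semi-abelian returns. \qed
\end{corollary}

\section{Proof of Theorem \ref{examples}}

We use a rotation of a torus for which all boxes with certain fixed directions have boundedly many return times. We then code it so that the occurrences of each abelian class are governed by a single box.

\subsection{Return times to boxes}

Let $\alpha_0=1,\alpha_1,\dots,\alpha_k$ be a basis of $\mathbb F$ over $\Q$, and put $\alpha=(\alpha_1,\dots,\alpha_k)$. The rotation of $\T^k$ by $\alpha$ is minimal. Let $\beta_0,\dots,\beta_k$ be the dual basis for the trace form, and let $\sigma_0=\mathrm{id},\sigma_1,\dots,\sigma_k$ be the embeddings of $\mathbb F$ in $\R$. Define
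\[
L_j(y)=\sum_{i=1}^k\sigma_j(\beta_i)y_i\qquad(y\in\R^k).
\]
The matrix $(\sigma_j(\beta_i))$ is invertible, and $\sum_{i=0}^k\sigma_j(\beta_i)\alpha_i$ equals $1$ for $j=0$ and $0$ otherwise. It follows that $L_1,\dots,L_k$ are linearly independent.

For $n\in\Z$, $\lambda\in\Z^k$ and $y=n\alpha-\lambda$, the conjugates of $n\beta_0+\sum_i\lambda_i\beta_i$ are $n-L_0(y),-L_1(y),\dots,-L_k(y)$. The norms of these elements have bounded denominators. Hence there is $c_0>0$ with
\begin{equation}\label{norm}
|n|\prod_{j=1}^k|L_j(y)|\ge c_0\qquad\text{whenever } n\ne0,\ \|y\|\le1 .
\end{equation}

A \emph{box} is a set $B=\{y:s_j\le L_j(y)<s_j+\ell_j,\ 1\le j\le k\}$. Its \emph{sides} are the $\ell_j>0$, and we put $|B|=\prod\ell_j$. It is \emph{small} if its diameter is less than $1/10$. We identify small boxes with their images in $\T^k$. There, the intersection of two small boxes is empty or a box, and their difference is a finite disjoint union of boxes.

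Write $B'\preceq B$ if each side of $B'$ is at most the corresponding side of $B$; by convention $\emptyset\preceq B$. If $B$ is small and $B\cap(B-n\alpha)$ is nonempty, its sides are $\ell_j-|L_j(y)|$, where $y$ is the representative of $n\alpha$ nearest to $0$. So for small boxes
\begin{equation}\label{diagonal}
B'\preceq B\quad\Longrightarrow\quad B'\cap(B'-n\alpha)\preceq B\cap(B-n\alpha).
\end{equation}

The next lemma is a form of the lattice argument for bounded numbers of return times used by Haynes and Marklof \cite{HM}.

\begin{lemma}\label{lattice}
There are constants $c_1,c_2$ such that, for every small box $B$:
\begin{enumerate}
\item[(a)] for each $\theta\in\T^k$ there is $n$ with $0<n\le c_1/|B|$ and $\theta+n\alpha\in B$;
\item[(b)] if the sides of a box $B'$ are at most twice those of $B$, then $n\alpha\in B'+\Z^k$ for at most $c_2$ integers $n\in[0,c_1/|B|]$.
\end{enumerate}
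\end{lemma}

\begin{proof}
Let $\Lambda_B$ be the lattice of vectors
\[
\bigl(n|B|,\ L_1(y)/\ell_1,\ \dots,\ L_k(y)/\ell_k\bigr),\qquad y=n\alpha-\lambda,\quad(n,\lambda)\in\Z\times\Z^k .
\]
Its covolume does not depend on $B$. A nonzero vector of norm less than $1$ has $y\in B-B$, and hence $n\ne0$. By \eqref{norm}, the product of its coordinates is at least $c_0$ in absolute value. So the nonzero vectors of all these lattices are bounded away from $0$.

By Minkowski's second theorem, there is $\rho\ge1$ independent of $B$ such that every open cube of side $\rho$ meets $\Lambda_B$. Applying this to the box $\rho^{-1}B$ gives (a) with $c_1=\rho^{k+1}$. The integers in (b) give distinct points of $\Lambda_B$ in a region of bounded diameter, so their number is bounded.
\end{proof}

\subsection{The word}

Choose a small box $P_*$ disjoint from $P_*+\alpha$. Complete these two boxes to a finite partition $(P_a)_{a\in V}$ of $\T^k$ into small boxes. We may assume that the $P_a$ are totally ordered by $\preceq$, with $P_*$ a largest one. To arrange this, subdivide the other boxes one after another, each into congruent boxes smaller in every side than all those already obtained.

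In the same way, subdivide the nonempty boxes $P_a\cap(P_b-\alpha)$, leaving $P_*$ intact. We obtain a partition $(Q_e)_{e\in E}$ which is totally ordered by $\preceq$ and contains $Q_{e_*}=P_*$. Call the elements of $V$ vertices and those of $E$ edges. Each edge $e$ has vertices $e^-,e^+$ with $Q_e\subset P_{e^-}\cap(P_{e^+}-\alpha)$.

Fix a lift of each $P_a$ to a box in $\R^k$, and lift $Q_e$ inside $P_{e^-}$. Let $\lambda_e\in\Z^k$ satisfy $Q_e+\alpha-\lambda_e\subset P_{e^+}$ for these lifts, and fix an integer $N>\max_e\|\lambda_e\|$.

The alphabet consists of the letters
\[
\#_1,\dots,\#_6,\qquad \sx_e,\sy_e,\sz_e\ (e\in E),\qquad \sv_a\ (a\in V),\qquad \su_1,\dots,\su_k .
\]
We identify letters with their Parikh vectors. Let $\bar\sx_e$ be a word containing once each letter $\sx_f$ with $f\ne e$, and define $\bar\sy_e$ and $\bar\sz_e$ likewise. Let $m_e$ be a word with Parikh vector
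\[
\sy_e+\sum_{a\in V}\sv_a+\sv_{e^+}-\sv_{e^-}+\sum_{j=1}^k(N+\lambda_{e,j})\,\su_j .
\]
Put
\[
s(e)=\#_1\,\sx_e\;\#_2\,\bar\sz_e\;\#_3\,m_e\;\#_4\,\bar\sx_e\;\#_5\,\bar\sy_e\;\#_6\,\sz_e .
\]
Choose an orbit $\theta_t=\theta_0+t\alpha$, $t\in\Z$, which avoids the boundaries of all the boxes. Define $e_t$ by $\theta_t\in Q_{e_t}$, and let
\[
w=s(e_0)s(e_1)s(e_2)\cdots .
\]
We call $s(e_t)$ \emph{step} $t$. The word $w$ is uniformly recurrent, since the rotation is minimal.

Let $\hat\theta_t$ be the lift of $\theta_t$ in the chosen boxes. Then
\begin{equation}\label{telescope}
\lambda_{e_t}+\dots+\lambda_{e_{t+n-1}}=\hat\theta_t+n\alpha-\hat\theta_{t+n}.
\end{equation}
So $\su_j$ occurs on average $N+\alpha_j$ times per step. Every other letter occurs on average once per step. The average length of a step lies in $\mathbb F$, and hence the letter frequencies span $\mathbb F$.

\subsection{The abelian classes}

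A \emph{cut} in step $t$ is the position just after a nonempty prefix $u$ of $s(e_t)$. We regard the beginning of $w$ as the last cut of step $-1$. A cut lies in \emph{slot} $i$ if $\#_i$ is the last letter of the form $\#$ in $u$. It is \emph{initial} if $u=\#_1$, \emph{final} if $u=s(e_t)$, and \emph{interior} otherwise.

With $e=e_t$, the \emph{type} $p$ of a cut and its \emph{window} $W_p$ are defined as follows:
\begin{itemize}
\item an initial cut has type $(\text{initial},e^-)$ and window $P_{e^-}$;
\item an interior cut has type $(e,|u|)$ and window $Q_e$;
\item a final cut has type $(\text{final},e^+)$ and window $P_{e^+}-\alpha$.
\end{itemize}
There are finitely many types, and step $t$ has a cut of type $p$ exactly when $\theta_t\in W_p$.

The \emph{state} $\st(p)$ is the vector $\sv_{e^-}+\Psi(u)$ with the $\su$-coordinates deleted. It depends only on the type. Its $\sv$-part is $\sv_{e^-}$ in slots 1--2 and $\one+\sv_{e^+}$ in slots 4--6. Here $\one$ denotes an all-ones vector. The $\sx$-, $\sy$- and $\sz$-parts are given below, where $*$ marks a part that varies within the slot, and the numbered columns refer to interior cuts.
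\[
\begin{array}{c|cccccccc}
 &\text{initial}&1&2&3&4&5&6&\text{final}\\ \hline
\sx&0&\sx_e&\sx_e&\sx_e&*&\one&\one&\one\\
\sy&0&0&0&*&\sy_e&*&\one&\one\\
\sz&0&0&*&\one-\sz_e&\one-\sz_e&\one-\sz_e&\one-\sz_e&\one
\end{array}
\]
Call two vectors \emph{comparable} if one is at most the other in every coordinate. We shall use the following fact.
\begin{equation}\label{nested}
\text{Types in the same slot with comparable states have nested windows.}
\end{equation}
Indeed, interior types with different edges have incomparable $\sx$-parts in slots 1--3 and incomparable $\sz$-parts in slots 4--6. An initial or final type is comparable with another type in its slot only if they have the same vertex, by the $\sv$-part.

Cuts of types $p$ and $q$ occur in steps $t$ and $t+n$ exactly when $\theta_t$ lies in
\[
B(p,q)=W_p\cap(W_q-n\alpha).
\]
\emph{The Parikh vector of the factor between them is determined by $p$, $q$ and $n$.} Apart from its $\su$-part, it equals $n\one+\st(q)-\st(p)$. For the $\su$-part, measure an initial or interior cut from the beginning of its step, and a final cut from the end. The integer vector in \eqref{telescope} is then confined to a known set of diameter less than $1$, and so it is determined.

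Now fix an abelian class of factors of $w$. The number $n$ of letters $\#_1$ in the class is the difference between the steps of the two ends of any occurrence. Let $\mathcal C$ be the set of pairs $(p,q)$ for which $B(p,q)$ is nonempty and which give this class. All pairs in $\mathcal C$ have the same value of $\delta=\st(q)-\st(p)$.

\begin{lemma}\label{dominant}
Among the boxes $B(p,q)$ with $(p,q)\in\mathcal C$, one is largest for $\preceq$.
\end{lemma}

\begin{proof}
When $p$ or $q$ is interior, we denote its edge by $e$ or $f$, respectively.

\medskip
\noindent\textbf{Case 1)} \emph{The $\#$-part of $\delta$ is nonzero.} It then determines the slots $i\ne j$ of $p$ and $q$. Interchanging $p$ and $q$ and changing the signs of $\delta$ and $n$ only translates the boxes, so we may assume $i<j$.

Suppose that $\delta$ forces $q$ to be interior and determines $f$. The states $\st(q)$ for $(p,q)\in\mathcal C$ come from prefixes of one word, so they are pairwise comparable. Hence so are the states $\st(p)=\st(q)-\delta$. By \eqref{nested} the boxes are nested, and we are done. The same holds if $\delta$ determines $e$. We are also done if $e=f$ for all pairs in $\mathcal C$, by \eqref{diagonal} and the total order on the $Q_e$. We now use the table.

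\begin{itemize}
\item If $j\le3$, the $\sx$-part of $\delta$ is $\sx_f-\sx_e$ or $\sx_f$. It determines $f$ or forces $e=f$.
\item If $i\ge3$, the $\sz$-part is $\sz_e-\sz_f$ or $\sz_e$. It determines $e$ or forces $e=f$.
\item If $i\le2$ and $j=4$, the $\sy$-part determines $f$.
\item If $i=2$ and $j\ge5$, the $\sx$-part determines $e$.
\item If $i=1$ and $j=5$, the $\sz$-part determines $f$.
\item If $i=1$ and $j=6$, the $\sx$-part determines $e$ or the $\sz$-part determines $f$, unless both equal $\one$. In that event $p$ is initial with some vertex $a$, and $q$ is final with some vertex $b$. The $\sv$-part $\one+\sv_b-\sv_a$ determines $a$ and $b$, or forces $a=b$. If $a=b$, the boxes have the form $P_a\cap(P_a-(n+1)\alpha)$, and \eqref{diagonal} applies.
\end{itemize}

\noindent\textbf{Case 2)} \emph{The $\#$-part of $\delta$ is zero.} The two cuts of each pair lie in the same slot, which may depend on the pair. There are three kinds of pairs.

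\begin{enumerate}
\item[(A)] Both cuts are interior and $e\ne f$. The $\sx$-part or the $\sz$-part of $\delta$ then has coordinates of both signs.
\item[(B)] Both cuts are interior and $e=f$. Then $\delta\ge0$ or $\delta\le0$.
\item[(C)] At least one cut is initial or final. Then $\delta=\sv_b-\sv_a+\eta$, where $\eta$ is $0$ or plus or minus a single $\sx$- or $\sz$-letter. The windows lie in $P_a$ and $P_b$ (slot 1), or in $P_a-\alpha$ and $P_b-\alpha$ (slot 6).
\end{enumerate}

\noindent\textbf{Case 2a)} Some pair in $\mathcal C$ is of kind (A). Then all are. In slots 1--2 the $\sx$-part of $\delta$ is nonzero and the $\sy$-part is zero. In slot 4 the $\sy$-part is nonzero, and in slots 5--6 the $\sx$-part is zero. So either all pairs lie in slots 1--3, or all lie in slots 3--6. The $\sx$-part or the $\sz$-part, respectively, determines both $e$ and $f$. All the boxes coincide.

\smallskip
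\noindent\textbf{Case 2b)} All pairs are of kind (B). Then \eqref{diagonal} applies.

\smallskip
\noindent\textbf{Case 2c)} Some pair is of kind (C) with $a\ne b$. Then all pairs are of kind (C), with the same $a$, $b$ and $\eta$. If $\eta\ne0$, the pair is unique. If $\eta=0$, there are at most two pairs, one initial and one final, and their boxes are translates of each other.

\smallskip
\noindent\textbf{Case 2d)} Some pair is of kind (C) with $a=b$. All pairs are then of kind (B), or of kind (C) with equal vertices. So every box is contained in a translate of some $P_c\cap(P_c-n\alpha)$. By \eqref{diagonal}, all the boxes are $\preceq P_*\cap(P_*-n\alpha)$, and this last box is nonempty. It remains to show that it occurs among the boxes of $\mathcal C$.

Every $\sx$- and $\sz$-letter occurs in $s(e_*)$. Hence $s(e_*)$ has two cuts in one slot whose states differ by $\delta=\eta$, with no $\su$-letter between them. If $\eta=0$, take the same cut twice. Both windows equal $P_*$. By \eqref{telescope}, this pair and the given pair of kind (C) have the same $\su$-part, namely $nN\one$ plus the integer vector nearest to $n\alpha$. So the new pair belongs to $\mathcal C$.
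\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
It remains to bound the number of abelian returns to the fixed class. Let $B$ be the largest box given by Lemma \ref{dominant}. An occurrence of the class starts in step $t$ whenever $\theta_t\in B$. By Lemma \ref{lattice}(a), two consecutive occurrences start in steps $t\le t'$ with $t'-t\le c_1/|B|$.

Let $(p,q)$ and $(p',q')$ be the pairs of types of these occurrences. Then $(t'-t)\alpha$ lies in $B(p',q')-B(p,q)$ modulo $\Z^k$. This set is contained in a box whose sides are twice those of $B$. By Lemma \ref{lattice}(b), for given types there are at most $c_2$ values of $t'-t$. The Parikh vector of the return is determined by $p$, $p'$ and $t'-t$.

If there are $\nu$ types, the class therefore has at most $c_2\nu^4$ abelian returns. This bound does not depend on the class.
\end{proof}

\noindent\textbf{Remark.} As in Section 5, the letter frequencies of $w$ give continuous eigenvalues of its subshift. So the group $Z$ has dimension at least $k$. For $k\ge2$, Lemma \ref{group} shows that $w$ has factors with arbitrarily many semi-abelian returns, and that $p(n)/n\to\infty$. In particular, the hypothesis on complexity cannot be removed from the corollary in Section 6.

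\end{document}
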